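\documentclass[3p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\A}{{\mathfrak{A}}}
\newcommand{\B}{{\mathfrak{B}}}
\newcommand{\D}{{\mathfrak{D}}}
\newcommand{\alg}[1]{{\mathfrak{#1}}}
\newcommand{\Lip}{{\mathsf{L}}}
\newcommand{\SLip}{{\mathsf{S}}}
\newcommand{\QLip}{{\mathsf{Q}}}
\newcommand{\StateSpace}{{\mathscr{S}}}
\newcommand{\sa}[1]{{\mathfrak{sa}({#1})}}
\newcommand{\dom}[1]{{\operatorname{dom}({#1})}}
\newcommand{\mk}[1]{{\mathsf{mk}_{#1}}}
\newcommand{\Haus}{{\mathsf{Haus}}}
\newcommand{\dprop}[1]{{\mathsf{\Lambda}^\ast_{#1}}}
\newcommand{\Lqcms}{Leibniz quantum compact metric space}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
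\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A Short Proof that the Dual Gromov-Hausdorff Propinquity is a Complete Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Latr\'emoli\`ere's two main theorems on the dual Gromov-Hausdorff propinquity: it is complete, and it vanishes only between isometrically isomorphic {\Lqcms s}. By the Hahn-Banach theorem, the length of a tunnel is, within a factor of two, the best constant in an inequality between norms. This inequality can be summed along a chain of tunnels, and both theorems follow from the resulting estimate, without limits of state spaces and without target sets.

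\bigskip

\noindent\textsc{R\'esum\'e:} Nous donnons une d\'emonstration courte des deux th\'eor\`emes principaux de Latr\'emoli\`ere sur la proximit\'e duale de Gromov-Hausdorff: elle est compl\`ete, et elle ne s'annule qu'entre espaces isom\'etriquement isomorphes. D'apr\`es le th\'eor\`eme de Hahn-Banach, la longueur d'un tunnel est, \`a un facteur deux pr\`es, la meilleure constante dans une in\'egalit\'e entre normes. Cette in\'egalit\'e se somme le long d'une cha\^{\i}ne de tunnels, et les deux th\'eor\`emes d\'ecoulent de l'estimation obtenue.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In noncommutative metric geometry, a seminorm on a C*-algebra takes over the role of the Lipschitz constant. The idea goes back to Connes \cite{Connes89}. Rieffel developed it into a theory of compact quantum metric spaces \cite{Rieffel98} and gave these spaces a complete metric, the quantum Gromov-Hausdorff distance \cite{Rieffel04}, which ignores the multiplication. Completeness is more delicate if limits are to be C*-algebras. Guido and Isola \cite{Guido06} showed that it fails for Kerr's matricial distance, while Kerr \cite{Kerr03} had obtained C*-algebraic limits under a uniform Leibniz condition.

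The dual Gromov-Hausdorff propinquity of Latr\'emoli\`ere \cite{Dual} has the Leibniz inequality built into its definition. It compares two spaces by means of tunnels, which are {\Lqcms s} having both as quotients. The two main theorems of \cite{Dual} state that distance zero implies isometric isomorphism, for every compatible class of tunnels \cite[Theorem 4.16]{Dual}, and that the propinquity defined by the class of all tunnels is complete \cite[Theorem 6.27]{Dual}. We prove both, in the same generality, as Theorems (\ref{coincidence-thm}) and (\ref{completeness-thm}).

The original proofs are two separate arguments. For distance zero, a calculus of set-valued maps, the target sets, is developed and then combined with the proof of \cite[Theorem 5.13]{Quantum}. For completeness, Rieffel's method \cite[Section 12]{Rieffel04} is adapted: a chain of tunnels is glued into one C*-algebra, whose state space is then studied at length. The survey \cite{Survey} describes this second proof as ``quite technical''. The later completeness theorems in \cite{Triangle,Compactness,Aguilar23} rest on it, and we know of no other.

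Our approach is modeled on a classical fact. A closed nonempty subset $X$ of a compact metric space $Z$ is $\varepsilon$-dense if and only if every Lipschitz function $f:Z\rightarrow\R$ satisfies:
\begin{equation*}
\|f\|_{C(Z)}\leq\|f|_X\|_{C(X)}+\varepsilon\,\mathsf{Lip}(f)\text{.}
\end{equation*}
Short tunnels are known to satisfy the analogous inequality \cite[Proposition 4.6]{Dual}. Our first observation is that the converse holds, by the standard Hahn-Banach argument which splits a functional dominated by a sum of two seminorms. We may therefore use the inequality in place of the length. Summing it along a chain of tunnels gives one estimate, Lemma (\ref{estimate-lemma}), from which we read off the compactness of the glued space, the Leibniz property of the limit, and the convergence. This removes the following steps of \cite{Dual}: the description of the glued state space and the Hausdorff estimates within it (Corollary 6.8 and Lemma 6.11), the truncations which bound its diameter (Lemmas 6.13--6.15), the Hausdorff limit of the state spaces and the computation of its annihilator (Proposition 6.18 and Lemma 6.19), and the generalized tunnels (Lemma 6.23).

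Our second observation is that distance zero needs no machinery of its own. If two spaces are at distance zero, then a chain of finite total length travels back and forth between them infinitely often. Both turn out to be quotients of the glued algebra by the same ideal. The quotient maps are limits of *-morphisms, so there is no approximate multiplicativity to track and no inverse map to construct.

The glued algebras, the limit space, and the idea of passing to tails to obtain the Leibniz property are those of \cite[Section 6]{Dual}; our contribution is the argument built on the two observations above. Comparing quantum metric spaces through their elements rather than their states is the theme of the work of Li \cite{Li06} and of Kerr and Li \cite{Kerr09} on other distances, and ultrafilters were used in this subject in \cite{Guido06}. Apart from textbook functional analysis, the only result we use without proof is Rieffel's characterization of Lip-norms, Theorem (\ref{Rieffel-thm}).

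We first recall the definitions and prove the criterion for a tunnel to be short. We then establish the estimate for chains, and apply it to distance zero and, last, to completeness.

\section{Leibniz Quantum Compact Metric Spaces}

This section fixes our terminology, which follows \cite{Dual}, and proves two standard lemmas.

\begin{notation}
For a unital C*-algebra $\A$, always assumed nonzero, we write $\sa{\A}$ for its self-adjoint part and $\StateSpace(\A)$ for its state space. All units are written $1$ and all C*-norms $\|\cdot\|$. We set $a\circ b=\frac{1}{2}(ab+ba)$ and $\{a,b\}=\frac{1}{2i}(ab-ba)$. A seminorm $\Lip$ defined on a subspace $\dom{\Lip}$ of $\sa{\A}$ takes the value $\infty$ on the rest of $\sa{\A}$, and $\inf\emptyset=\infty$. For $\mu\in\StateSpace(\A)$, we set:
\begin{equation*}
K(\Lip,\mu)=\left\{a\in\sa{\A}:\Lip(a)\leq 1,\ \mu(a)=0\right\}\text{.}
\end{equation*}
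\end{notation}

\begin{definition}
A \emph{Lip-norm} on a unital C*-algebra $\A$ is a seminorm $\Lip$ on a dense subspace of $\sa{\A}$, vanishing exactly on $\R1$, such that the \emph{Monge-Kantorovich metric}:
\begin{equation*}
\mk{\Lip}(\varphi,\psi)=\sup\left\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\right\}
\end{equation*}
induces the weak* topology on $\StateSpace(\A)$. We call $(\A,\Lip)$ a \emph{\Lqcms} when, in addition, $\Lip$ is lower semi-continuous and for all $a,b\in\dom{\Lip}$:
\begin{equation}\label{Leibniz-eq}
\max\left\{\Lip(a\circ b),\Lip(\{a,b\})\right\}\leq\|a\|\Lip(b)+\|b\|\Lip(a)\text{.}
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.9]{Rieffel98}, \cite[Proposition 1.3]{Ozawa05}}]\label{Rieffel-thm}
Let $\Lip$ be a seminorm on a dense subspace of $\sa{\A}$, vanishing exactly on $\R1$, and let $\mu\in\StateSpace(\A)$. Then $\Lip$ is a Lip-norm if and only if $K(\Lip,\mu)$ is totally bounded in norm.
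\end{theorem}

We shall use this theorem in the following form.

\begin{lemma}\label{compact-lemma}
Let $\Lip$ be a seminorm on a dense subspace of $\sa{\A}$ with $\Lip(1)=0$, and let $\mu\in\StateSpace(\A)$. Then $\Lip$ is a lower semi-continuous Lip-norm if and only if $K(\Lip,\mu)$ is norm compact. In this case, $\{a\in\sa{\A}:\Lip(a)\leq r,\ \|a\|\leq s\}$ is norm compact for all $r,s\geq0$.
\end{lemma}

\begin{proof}
Write $K=K(\Lip,\mu)$. The set $\{\Lip\leq1\}$ meets $\ker\mu$ in $K$, and is the preimage of $K$ under $a\mapsto a-\mu(a)1$. So $\Lip$ is lower semi-continuous if and only if $K$ is closed. If $\Lip(a)=0$ then $\R(a-\mu(a)1)\subseteq K$, which forces $a\in\R1$ when $K$ is bounded. The equivalence now follows from Theorem (\ref{Rieffel-thm}). The last set in the statement is closed and contained in $rK+[-s,s]1$.
\end{proof}

\begin{definition}\label{isometry-def}
Let $\Lip_\D$ and $\Lip_\A$ be Lip-norms on $\D$ and $\A$. A unital *-morphism $\pi:\D\rightarrow\A$ is a \emph{quantum isometry} when for all $a\in\sa{\A}$:
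\begin{equation}\label{quotient-eq}
\Lip_\A(a)=\inf\left\{\Lip_\D(d):d\in\sa{\D},\ \pi(d)=a\right\}\text{.}
\end{equation}
It is an \emph{isometric isomorphism} when it is a *-isomorphism with $\Lip_\A\circ\pi=\Lip_\D$.
\end{definition}

A quantum isometry is automatically onto, since its range is closed and contains $\dom{\Lip_\A}$. For the next lemma, compare \cite[Propositions 3.1 and 3.3]{Rieffel04} and \cite[Lemma 4.2]{Dual}.

\begin{lemma}\label{quotient-lemma}
Let $\Lip_\D$ be a lower semi-continuous Lip-norm on $\D$, let $\pi:\D\rightarrow\A$ be a unital *-epimorphism, and define $\Lip_\A$ by Equation (\ref{quotient-eq}). Then the infimum is attained for every $a\in\dom{\Lip_\A}$, and $\Lip_\A$ is a lower semi-continuous Lip-norm.
\end{lemma}

\begin{proof}
Fix $\mu\in\StateSpace(\A)$ and let $K=K(\Lip_\D,\mu\circ\pi)$, which is compact. For $r>\Lip_\A(a)$, the sets $\{d:\pi(d)=a,\ \Lip_\D(d)\leq r\}$ are nested, nonempty, closed and contained in $\mu(a)1+rK$. They thus have a common point, at which the infimum is attained. Hence $K(\Lip_\A,\mu)=\pi(K)$ is compact. As $\dom{\Lip_\A}=\pi(\dom{\Lip_\D})$ is dense and $\Lip_\A(1)=0$, Lemma (\ref{compact-lemma}) applies.
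\end{proof}

\section{The Dual Gromov-Hausdorff Propinquity}

We recall the construction of \cite[Section 3]{Dual}, and then express the length of a tunnel in terms of norms.

\begin{definition}\label{tunnel-def}
Let $(\A_1,\Lip_1)$ and $(\A_2,\Lip_2)$ be {\Lqcms s}. A \emph{tunnel} $\tau=(\D,\Lip,\pi_1,\pi_2)$ from the first to the second consists of a {\Lqcms} $(\D,\Lip)$ and quantum isometries $\pi_j:\D\rightarrow\A_j$. Let $X_j=\{\psi\circ\pi_j:\psi\in\StateSpace(\A_j)\}$. The \emph{reach}, \emph{depth} and \emph{length} of $\tau$ are:
\begin{equation*}
\rho(\tau)=\Haus(X_1,X_2)\text{,}\qquad
\delta(\tau)=\Haus\left(\StateSpace(\D),\overline{\mathrm{co}}(X_1\cup X_2)\right)\text{,}\qquad
\lambda(\tau)=\max\{\rho(\tau),\delta(\tau)\}\text{,}
\end{equation*}
where $\Haus$ is the Hausdorff distance for $\mk{\Lip}$ and $\overline{\mathrm{co}}$ is the weak* closed convex hull. A \emph{journey} is a nonempty finite sequence of tunnels, each starting where the previous one ends. Its length is the sum of their lengths.
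\end{definition}

\begin{definition}
Let $\mathcal{C}$ be a nonempty class of {\Lqcms s}. A class $\mathcal{T}$ of tunnels between members of $\mathcal{C}$ is \emph{compatible} with $\mathcal{C}$ when it is stable under exchanging $\pi_1$ and $\pi_2$, it contains $(\A,\Lip_\A,\mathrm{id},h)$ for each isometric isomorphism $h:\A\rightarrow\B$ between members of $\mathcal{C}$, and any two members of $\mathcal{C}$ are joined by a journey whose tunnels lie in $\mathcal{T}$. The infimum of the lengths of these journeys is the \emph{dual Gromov-Hausdorff $\mathcal{T}$-propinquity} $\dprop{\mathcal{T}}$ between the two members.
\end{definition}

Journeys can be reversed and concatenated, and $(\A,\Lip_\A,\mathrm{id},h)$ has length zero. So $\dprop{\mathcal{T}}$ is a finite pseudo-metric which vanishes between isometrically isomorphic spaces. We write $\dprop{}$ when all spaces and all tunnels are allowed. This choice is compatible, by a variant of \cite[Example 3.14]{Dual}:

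\begin{example}\label{existence-example}
Let $(\A,\Lip_\A)$ and $(\B,\Lip_\B)$ be {\Lqcms s} with states $\mu$ and $\nu$, and let $R>0$ bound the norm on $K(\Lip_\A,\mu)$ and $K(\Lip_\B,\nu)$. Using the minimal tensor product, define on $\sa{\A\oplus\B}$:
\begin{equation*}
\Lip(a,b)=\max\left\{\Lip_\A(a),\Lip_\B(b),R^{-1}\|a\otimes1-1\otimes b\|\right\}\text{.}
\end{equation*}
The norm of a difference of two *-morphisms satisfies Inequality (\ref{Leibniz-eq}), hence so does $\Lip$. The conditions $\Lip(a,b)\leq1$ and $\mu(a)=0$ are closed and imply $\|a\|\leq R$ and $\|b\|\leq2R$, so $\Lip$ is a lower semi-continuous Lip-norm by Lemma (\ref{compact-lemma}). Since $\Lip(a,\mu(a)1)=\Lip_\A(a)$ and $\Lip(\nu(b)1,b)=\Lip_\B(b)$, the coordinate projections make $(\A\oplus\B,\Lip)$ into a tunnel.
\end{example}

We now introduce the quantity which replaces the length in our proofs.

\begin{definition}
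The \emph{defect} $\chi(\tau)$ of a tunnel $\tau=(\D,\Lip,\pi_1,\pi_2)$ is the least $\varepsilon\geq0$ such that:
\begin{equation}\label{defect-eq}
\forall d\in\dom{\Lip}\quad\forall j\in\{1,2\}\qquad\|d\|\leq\|\pi_j(d)\|+\varepsilon\Lip(d)\text{.}
\end{equation}
\end{definition}

\begin{proposition}\label{defect-prop}
For every tunnel $\tau$, the defect exists and $\lambda(\tau)\leq\chi(\tau)\leq2\lambda(\tau)$.
\end{proposition}

\begin{proof}
We use the notation of Definition (\ref{tunnel-def}) and fix $j\in\{1,2\}$. For $d\in\dom{\Lip}$, the function $\varphi\mapsto|\varphi(d)|$ on $\StateSpace(\D)$ is convex, weak* continuous and $\Lip(d)$-Lipschitz, and its maximum is $\|d\|$. It is at most $\|\pi_j(d)\|$ on $X_j$. It is therefore at most $\|\pi_j(d)\|+\rho(\tau)\Lip(d)$ on $X_1\cup X_2$ and on its closed convex hull, and at most $\|\pi_j(d)\|+(\rho(\tau)+\delta(\tau))\Lip(d)$ everywhere. Thus Inequality (\ref{defect-eq}) holds with $\varepsilon=2\lambda(\tau)$.

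Conversely, let $\varphi\in\StateSpace(\D)$. On the real vector space $\sa{\A_j}\oplus\dom{\Lip}$, consider the seminorm:
\begin{equation*}
p(a,d)=\|a\|+\chi(\tau)\Lip(d)\text{.}
\end{equation*}
By Inequality (\ref{defect-eq}), the functional $(\pi_j(d),d)\mapsto\varphi(d)$ is dominated by $p$ on the subspace where it is defined. The Hahn-Banach theorem extends it to a linear functional $\Phi$ with $|\Phi|\leq p$. Set $\psi(a)=\Phi(a,0)$. Then $|\psi(a)|\leq\|a\|$, and for all $d\in\dom{\Lip}$:
\begin{equation*}
|\varphi(d)-\psi(\pi_j(d))|=|\Phi(0,d)|\leq\chi(\tau)\Lip(d)\text{.}
\end{equation*}
Taking $d=1$ gives $\psi(1)=1$. Being unital and contractive, $\psi$ is positive, so it extends to a state of $\A_j$. Hence every state of $\D$ lies within $\chi(\tau)$ of both $X_1$ and $X_2$, which bounds the reach and the depth by $\chi(\tau)$.
\end{proof}

\section{Chains of Tunnels}

Both main theorems will be derived from the following situation.

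\begin{hypothesis}\label{chain-hyp}
For each $k\in\N$, we are given a {\Lqcms} $(\A_k,\Lip_k)$ and a tunnel $\tau_k=(\D_k,\Lip^k,\pi_k,\omega_k)$ from $(\A_k,\Lip_k)$ to $(\A_{k+1},\Lip_{k+1})$, with $\sum_k\lambda(\tau_k)<\infty$. We set $\varepsilon_n=\sum_{k\geq n}\chi(\tau_k)$, which tends to $0$ by Proposition (\ref{defect-prop}).
\end{hypothesis}

\begin{definition}
An \emph{$n$-thread} is a sequence $d=(d_k)_{k\geq n}$ with $d_k\in\sa{\D_k}$ such that:
\begin{equation*}
\omega_k(d_k)=\pi_{k+1}(d_{k+1})\text{ for all }k\geq n\qquad\text{and}\qquad\SLip_n(d):=\sup_{k\geq n}\Lip^k(d_k)<\infty\text{.}
\end{equation*}
For any sequence $d$ with $d_k\in\D_k$, we write $\Pi_k(d)=\pi_k(d_k)$.
\end{definition}

Note that $\Lip_k(\Pi_k(d))\leq\SLip_n(d)$ for every $n$-thread $d$ and $k\geq n$. We first check that there are enough threads.

\begin{lemma}\label{extension-lemma}
Assume Hypothesis (\ref{chain-hyp}) and let $n\leq m$.
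\begin{enumerate}
\item Every $m$-thread $d$ extends to an $n$-thread $e$ with $\SLip_n(e)=\SLip_m(d)$.
\item Every $a\in\dom{\Lip_m}$ equals $\Pi_m(d)$ for some $n$-thread $d$ with $\SLip_n(d)=\Lip_m(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma (\ref{quotient-lemma}), an element of finite Lip-norm at either end of a tunnel has a lift with the same Lip-norm. The image of this lift at the other end has no larger Lip-norm. Starting from $\Pi_m(d)$, cross $\tau_{m-1},\ldots,\tau_n$ in this manner and record the lifts: this proves (1). For (2), start from $a$, cross $\tau_m,\tau_{m+1},\ldots$ to obtain an $m$-thread, and apply (1).
\end{proof}

The next lemma is our main estimate: far along a thread, one coordinate controls the norms of all the others.

\begin{lemma}\label{estimate-lemma}
Assume Hypothesis (\ref{chain-hyp}). If $d$ is an $n$-thread and $n\leq m\leq k$, then:
\begin{equation}\label{main-eq}
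\sup_{j\geq m}\|d_j\|\leq\|\Pi_k(d)\|+\varepsilon_m\SLip_n(d)\text{.}
\end{equation}
\end{lemma}

\begin{proof}
Let $a_i=\Pi_i(d)$. The two images of $d_i$ are $a_i$ and $a_{i+1}$, so:
\begin{equation*}
\max\{\|a_i\|,\|a_{i+1}\|\}\leq\|d_i\|\leq\min\{\|a_i\|,\|a_{i+1}\|\}+\chi(\tau_i)\SLip_n(d)\text{.}
\end{equation*}
Let $j\geq m$, and move from $a_k$ to $d_j$, forward or backward, along the list $a_m,d_m,a_{m+1},d_{m+1},\ldots$. The norm can only grow on arrival at some $d_i$, and then by at most $\chi(\tau_i)\SLip_n(d)$. Each $d_i$ is visited at most once, so the total growth is at most $\varepsilon_m\SLip_n(d)$.
\end{proof}

In particular, $n$-threads belong to the C*-algebra $\prod_{k\geq n}\D_k$ of bounded sequences. We denote their closed complex linear span by $\alg{G}_n$, and regard $\SLip_n$ as a seminorm whose domain is the set of $n$-threads.

\begin{proposition}\label{glue-prop}
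Assume Hypothesis (\ref{chain-hyp}). Then $(\alg{G}_n,\SLip_n)$ is a {\Lqcms}, and $\Pi_m:\alg{G}_n\rightarrow\A_m$ is a quantum isometry for all $m\geq n$.
\end{proposition}

\begin{proof}
Arguing in each coordinate, we see that the $n$-threads form a real vector space which contains $1$ and is stable under the Jordan and Lie products, that $\SLip_n(1)=0$, and that $\SLip_n$ satisfies Inequality (\ref{Leibniz-eq}). Since $de=d\circ e+i\{d,e\}$, the space $\alg{G}_n$ is a unital C*-algebra. Taking real parts shows that the threads are dense in $\sa{\alg{G}_n}$.

Fix $\mu\in\StateSpace(\A_n)$ and let $K=K(\SLip_n,\mu\circ\Pi_n)$. As $\Pi_n(K)$ lies in the bounded set $K(\Lip_n,\mu)$, Inequality (\ref{main-eq}) with $k=m=n$ bounds the norm on $K$ by some $R$. Thus $K$ is the subset of:
\begin{equation*}
\prod_{k\geq n}\left\{x\in\sa{\D_k}:\Lip^k(x)\leq1,\ \|x\|\leq R\right\}
\end{equation*}
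defined by the closed conditions $\omega_k(d_k)=\pi_{k+1}(d_{k+1})$ and $\mu(\pi_n(d_n))=0$. The factors are compact, so every sequence in $K$ has a subsequence converging in each coordinate to an element of $K$. For $d,e\in K$ and $m\geq n$, Inequality (\ref{main-eq}) applied to $d-e$ with $k=m$ gives:
\begin{equation}\label{uniform-eq}
\|d-e\|\leq\max_{n\leq j\leq m}\|d_j-e_j\|+2\varepsilon_m\text{.}
\end{equation}
Since $\varepsilon_m\rightarrow0$, the subsequence converges in norm. So $K$ is norm compact, and $\SLip_n$ is a lower semi-continuous Lip-norm by Lemma (\ref{compact-lemma}). The last assertion follows from $\Lip_m\circ\Pi_m\leq\SLip_n$ and Assertion (2) of Lemma (\ref{extension-lemma}).
\end{proof}

\begin{remark}
The corresponding step in \cite[Lemma 6.16]{Dual} invokes only Tychonoff's theorem, which concerns the product topology. Inequality (\ref{uniform-eq}) supplies the passage to the norm topology.
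\end{remark}

\section{Distance Zero}

A space which occurs infinitely often in a chain is a quotient of $\alg{G}_0$ by an ideal which does not depend on that space:

\begin{lemma}\label{recurrent-lemma}
Assume Hypothesis (\ref{chain-hyp}), and suppose that $(\A_k,\Lip_k)=(\A,\Lip)$ for all $k$ in an infinite set $I\subseteq\N$. Then there is a quantum isometry $\Pi$ from $(\alg{G}_0,\SLip_0)$ onto $(\A,\Lip)$ whose kernel is $\{d\in\alg{G}_0:\lim_j\|d_j\|=0\}$.
\end{lemma}

\begin{proof}
Fix a free ultrafilter $\mathcal{U}$ on $I$. If $d$ is a $0$-thread, then $(\Pi_k(d))_{k\in I}$ lies in the compact set $\{a:\Lip(a)\leq\SLip_0(d),\ \|a\|\leq\|d\|\}$. Thus the norm limit:
\begin{equation*}
\Pi(d)=\lim_{k\rightarrow\mathcal{U}}\Pi_k(d)
\end{equation*}
exists, and $\Lip(\Pi(d))\leq\SLip_0(d)$. The maps $\Pi_k$ are linear contractions and the threads span a dense subspace, so the limit exists for all $d\in\alg{G}_0$. As a pointwise limit of unital *-morphisms, $\Pi$ is a unital *-morphism.

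Let $a\in\dom{\Lip}$. For each $k\in I$, Lemma (\ref{extension-lemma}) provides a $0$-thread $d^{(k)}$ with $\Pi_k(d^{(k)})=a$ and $\SLip_0(d^{(k)})=\Lip(a)$. By Inequality (\ref{main-eq}), $\|d^{(k)}\|\leq\|a\|+\varepsilon_0\Lip(a)$. By Proposition (\ref{glue-prop}) and Lemma (\ref{compact-lemma}), these threads converge in norm along $\mathcal{U}$ to a thread $d$ with $\SLip_0(d)\leq\Lip(a)$. Since $\|\Pi_k(d)-a\|\leq\|d-d^{(k)}\|$, we get $\Pi(d)=a$. Hence $\Pi$ is a quantum isometry.

Last, for every $0$-thread $d$, Inequality (\ref{main-eq}) with $m=k$ gives:
\begin{equation*}
\|\Pi_k(d)\|\leq\sup_{j\geq k}\|d_j\|\leq\|\Pi_k(d)\|+\varepsilon_k\SLip_0(d)\text{,}
\end{equation*}
so $\|\Pi(d)\|=\limsup_j\|d_j\|$. This identity extends to $\sa{\alg{G}_0}$ by continuity, and to all $d\in\alg{G}_0$ by applying it to $d^\ast d$. It identifies the kernel of $\Pi$.
\end{proof}

\begin{theorem}\label{coincidence-thm}
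Let $\mathcal{T}$ be a class of tunnels compatible with a nonempty class $\mathcal{C}$ of {\Lqcms s}. If $(\A,\Lip_\A),(\B,\Lip_\B)\in\mathcal{C}$ satisfy:
\begin{equation*}
\dprop{\mathcal{T}}((\A,\Lip_\A),(\B,\Lip_\B))=0\text{,}
\end{equation*}
then there is a *-isomorphism $h:\A\rightarrow\B$ with $\Lip_\B\circ h=\Lip_\A$. Consequently, $\dprop{\mathcal{T}}$ is a metric on $\mathcal{C}$ up to isometric isomorphism.
\end{theorem}

\begin{proof}
For each $n\in\N$, choose a journey of length less than $2^{-n}$, from $\A$ to $\B$ if $n$ is even and from $\B$ to $\A$ if $n$ is odd. Their tunnels, listed in order, satisfy Hypothesis (\ref{chain-hyp}), and both spaces occur infinitely often. Lemma (\ref{recurrent-lemma}) gives quantum isometries $\Pi:\alg{G}_0\rightarrow\A$ and $\Pi':\alg{G}_0\rightarrow\B$ with the same kernel. So $\Pi'=h\circ\Pi$ for a *-isomorphism $h:\A\rightarrow\B$. For $a\in\sa{\A}$, the elements $a$ and $h(a)$ have the same lifts to $\alg{G}_0$, hence the same Lip-norm by Equation (\ref{quotient-eq}).
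\end{proof}

\section{Completeness}

For an arbitrary chain, the quotient by the same ideal is the limit.

\begin{proposition}\label{limit-prop}
Assume Hypothesis (\ref{chain-hyp}). There is a {\Lqcms} $(\alg{F},\QLip)$ and, for each $n\in\N$, a tunnel of defect at most $\varepsilon_n$ from $(\A_n,\Lip_n)$ to $(\alg{F},\QLip)$. In particular, $\dprop{}((\A_n,\Lip_n),(\alg{F},\QLip))\leq\varepsilon_n$.
\end{proposition}

\begin{proof}
Let $\alg{E}$ be the quotient of $\prod_{k\in\N}\D_k$ by the ideal of sequences tending to $0$ in norm. For $d\in\alg{G}_n$, let $q_n(d)\in\alg{E}$ be the class of $d$, with its missing coordinates set to $0$. Then $q_n$ is a unital *-morphism and $\|q_n(d)\|=\limsup_k\|d_k\|$. For $f\in\sa{\alg{E}}$, set:
\begin{equation*}
\QLip(f)=\inf\left\{\SLip_n(d):d\text{ is an $n$-thread and }q_n(d)=f\right\}\text{.}
\end{equation*}
This does not depend on $n$: a thread can be shortened, or extended by Lemma (\ref{extension-lemma}), without changing its class or increasing its Lip-norm. The C*-algebra $\alg{F}=q_n(\alg{G}_n)$ is the closed span of $\{\QLip<\infty\}$, so it does not depend on $n$ either. By Proposition (\ref{glue-prop}) and Lemma (\ref{quotient-lemma}), $\QLip$ is a lower semi-continuous Lip-norm on $\alg{F}$, and each $q_n$ is a quantum isometry onto it.

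In Inequality (\ref{main-eq}) with $m=n$, first take $k=n$, and then let $k\rightarrow\infty$, using $\|\Pi_k(d)\|\leq\|d_k\|$. We obtain, for every $n$-thread $d$:
\begin{equation}\label{limit-eq}
\|d\|\leq\|\Pi_n(d)\|+\varepsilon_n\SLip_n(d)\qquad\text{and}\qquad\|d\|\leq\|q_n(d)\|+\varepsilon_n\SLip_n(d)\text{.}
\end{equation}

Let $f,g\in\dom{\QLip}$ and $n\in\N$. By Lemma (\ref{quotient-lemma}), they lift to $n$-threads $d,e$ with $\SLip_n(d)=\QLip(f)$ and $\SLip_n(e)=\QLip(g)$. By the second of Inequalities (\ref{limit-eq}):
\begin{equation*}
\begin{split}
\QLip(f\circ g)\leq\SLip_n(d\circ e)&\leq\|d\|\QLip(g)+\|e\|\QLip(f)\\
&\leq\|f\|\QLip(g)+\|g\|\QLip(f)+2\varepsilon_n\QLip(f)\QLip(g)\text{,}
\end{split}
\end{equation*}
and likewise for the Lie product. Letting $n\rightarrow\infty$, we see that $(\alg{F},\QLip)$ is a {\Lqcms}.

Thus $(\alg{G}_n,\SLip_n,\Pi_n,q_n)$ is a tunnel, and Inequalities (\ref{limit-eq}) say that its defect is at most $\varepsilon_n$. By Proposition (\ref{defect-prop}), so is its length.
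\end{proof}

\begin{theorem}\label{completeness-thm}
Every Cauchy sequence of {\Lqcms s} for $\dprop{}$ converges to a {\Lqcms}.
\end{theorem}

\begin{proof}
Choose a subsequence whose $n$-th term is joined to the next by a journey of length less than $2^{-n}$. The tunnels of these journeys, listed in order, satisfy Hypothesis (\ref{chain-hyp}). The spaces of this chain converge by Proposition (\ref{limit-prop}), and our subsequence is a subsequence of them. A Cauchy sequence with a convergent subsequence converges.
\end{proof}

We end by noting that the same proofs cover two later forms of these theorems.

\begin{remark}
Following \cite{Triangle}, the propinquity is now usually defined as the infimum, over single tunnels, of the \emph{extent} $\max_j\Haus(\StateSpace(\D),X_j)$, which is shown there to lie between $\lambda(\tau)$ and $2\lambda(\tau)$. The extent equals the defect. Indeed, the second half of the proof of Proposition (\ref{defect-prop}) bounds it by $\chi(\tau)$, and the reverse bound holds because $\varphi\mapsto|\varphi(d)|$ is $\Lip(d)$-Lipschitz. If two consecutive tunnels $\tau_0,\tau_1$ are followed by identity tunnels, then $(\alg{G}_0,\SLip_0,\Pi_0,\Pi_2)$ is a tunnel of defect at most $\chi(\tau_0)+\chi(\tau_1)$, by Lemma (\ref{estimate-lemma}) and Proposition (\ref{glue-prop}). This recovers the triangle inequality of \cite{Triangle} for the class of all tunnels. Since Proposition (\ref{limit-prop}) produces single tunnels, the proofs of both theorems then apply to this version.
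\end{remark}

\begin{remark}
In \cite{Compactness}, the right-hand side of Inequality (\ref{Leibniz-eq}) is replaced by a possibly larger bound $F(\|a\|,\|b\|,\Lip(a),\Lip(b))$, with $F$ fixed and nondecreasing in each variable. Example (\ref{existence-example}), Proposition (\ref{glue-prop}) and Theorem (\ref{coincidence-thm}) are unaffected. In Proposition (\ref{limit-prop}), the bound on the products becomes $F(\|f\|+\varepsilon_n\QLip(f),\|g\|+\varepsilon_n\QLip(g),\QLip(f),\QLip(g))$, so completeness follows whenever $F$ is continuous.
\end{remark}

\end{document}
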